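# The Terwilliger algebras of the bilinear, alternating and Hermitian forms graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all irreducible modules of the Terwilliger algebras of the bilinear, alternating and Hermitian forms graphs, over every finite field and for every diameter. We do the same for the quadratic forms graphs in characteristic 2. Each module is an explicit tensor product of evaluation modules, whose parameters are read from a skew Young diagram. We also determine the multiplicities and all isomorphisms. This settles Problem 52 of van Dam, Koolen and Tanaka for these graphs.

## 1. Introduction

The Terwilliger algebra $T$ of a distance-regular graph is generated by the adjacency matrix and the projections $E_k^*$ onto the spheres about a base vertex [T]. The *endpoint* of an irreducible $T$-module $W$ is the least $k$ with $E_k^*W\ne0$. The module is *thin* if every $E_k^*W$ has dimension at most 1.

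The irreducible modules are known for the classical thin families [T, LIW], for the Doob graphs [Ta], and for the twisted Grassmann graphs at a thin base vertex [TW]. The forms graphs are not thin. Van Dam, Koolen and Tanaka pose the following problem [DKT, Problem 52]:

> Determine the structure of the Terwilliger algebra for the four families of forms graphs and also for the twisted Grassmann graphs.

**Previous results.** To my knowledge, the strongest results for the forms graphs are the following.

- Hobart and Ito [HI] described the non-thin modules of endpoint 1. Recent work of Terwilliger and Williford [TWi] refines the local structure of the bilinear forms graph.
- Ito and Terwilliger [IT2] constructed an action of the $q$-tetrahedron algebra on the standard module. By [IT1, CP], each irreducible $T$-module is some tensor product of evaluation modules. These results do not say which tensor products occur, or how often.

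**New results.** Theorem 1 gives the complete decomposition, at all endpoints, for the bilinear, alternating and Hermitian forms graphs. Theorem 3 gives it for the quadratic forms graphs in characteristic 2. Proposition 8 gives the spectrum of every subconstituent. The quadratic forms graphs in odd characteristic and the non-thin twisted Grassmann case are not settled here.

**Method.** We work with the evaluation modules studied by Ito, Rosengren and Terwilliger [IRT, §9]. They show that the parameter of an evaluation module appears in a cubic identity between the two generators $x_{01},x_{23}$. We show that the spectrum of this cubic expression is additive on tensor products. On a forms graph, the same expression gives the adjacency operators of the subconstituents, which we diagonalise using the general linear group. An integrality argument then recovers the tensor factors and proves irreducibility.

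The idea of a quantum algebra acting on multiplicity spaces is modelled on [NT] and [LIW].

## 2. Statement of results

### The graphs

Let $q$ be a prime power. There are three cases.

| | Bil | Alt | Her |
|---|---|---|---|
| vertex set $X$ | $m\times n$ matrices | alternating $n\times n$ | Hermitian $n\times n$ |
| field size $Q$ | $q$ | $q$ | $q^2$ |
| group $G$ | $GL_m(q)\times GL_n(q)$ | $GL_n(q)$ | $GL_n(q^2)$ |
| action | $gxh^t$ | $gxg^t$ | $gx\bar g^t$ |
| $\kappa$ | $1$ | $2$ | $1$ |
| $b$ | $q$ | $q^2$ | $-q$ |
| $n_0$ | $m+n$ | $n$ | $2n$ |
| $\xi$ | $uw^t$ | $uw^t-wu^t$ | $u\bar u^t$ |

Put $\partial(x)=\operatorname{rank}(x)/\kappa$. Vertices $x,y$ are adjacent when $\partial(x-y)=1$, and the base vertex is $0$. On the standard module $V=\mathbb C^X$ define
$$(Af)(x)=\mathbb E\,f(x+\xi),\qquad (A^*f)(x)=b^{-\partial(x)}f(x).$$
The average is over all $b^{n_0}$ choices of the column vectors in $\xi$. The operator $A$ is a nonconstant affine function of the adjacency matrix, so $A$ and $A^*$ generate $T$. Both are real symmetric, so $V$ is a semisimple $T$-module.

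### The modules

Fix $v\in\mathbb C$ with $v^2=b$. A *string* of length $d\ge1$ is a sequence $\Delta=(a,ab,\dots,ab^{d-1})$ with $a\neq0$. Let $V(\Delta)$ have basis $e_0,\dots,e_d$, with operators
$$Ke_p=v^{d-2p}e_p,\qquad Le_p=e_{p-1},\qquad Re_{p-1}=\varphi_pe_p,$$
where $\varphi_p=a(1-b^{-p})(b^d-b^{p-1})$ and $e_{-1}=e_{d+1}=0$.

Let $\boldsymbol\Delta=(\Delta_1,\dots,\Delta_N)$ be a possibly empty list of strings, with first terms $a_i$, lengths $d_i$ and total length $d$. We define operators $\mathsf x,\mathsf y$ on $\bigotimes_iV(\Delta_i)$. Start from $\mathsf x=\mathsf y=1$ on $\mathbb C$, and adjoin one factor at a time by
$$\mathsf x=\mathsf x_0\otimes K^{-1}+1\otimes R,\qquad \mathsf y=\mathsf y_0\otimes K+1\otimes L. \tag{1}$$
Write $W_{r,s}(\boldsymbol\Delta)$ for this space with
$$A=b^{-s}v^{-d}\,\mathsf x,\qquad A^*=b^{-r}v^{-d}\,\mathsf y.$$

### The labels

A *label* $\Lambda$ consists of an integer $j\ge0$ and one or two partitions, as in the following table. We require $\nu_i^-\le\nu_i^+$ for all $i\ge1$.

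| | data | $\nu_i^+$ | $\nu_i^-$ | $\ell$ |
|---|---|---|---|---|
| Bil | $\lambda\vdash m-j,\ \mu\vdash n-j$ | $\min(\lambda_i,\mu_i)$ | $\max(\lambda_{i+1},\mu_{i+1})$ | $\max(\lambda_1,\mu_1)$ |
| Alt | $\lambda\vdash n-j$, $j$ even | $2\lfloor\lambda_i/2\rfloor$ | $2\lceil\lambda_{i+1}/2\rceil$ | $\lceil\lambda_1/2\rceil$ |
| Her | $\lambda\vdash n-j$ | $\lambda_i$ | $\lambda_{i+1}$ | $\lambda_1$ |

Call the cell $(i,l)$, in row $i$ and column $l$, *marked* if $\kappa\mid l$. Its *weight* is $q^{l-i}$ in cases Bil and Alt, and $(-1)^lq^{l-i}$ in case Her.

In each nonempty row of $\nu^+/\nu^-$, list the weights of the marked cells from left to right and multiply them by $b^{-\ell}$. The result is a string. Let $\boldsymbol\Delta$ be the list of these strings from top to bottom, and put
$$r=(j+|\nu^-|)/\kappa,\qquad W(\Lambda)=W_{r,r}(\boldsymbol\Delta).$$

For the multiplicities, put
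$$(Q)_k=\prod_{i=1}^k(Q^i-1),\qquad D_\lambda=\frac{Q^{\sum_i(i-1)\lambda_i}}{\prod_{\square\in\lambda}(Q^{\operatorname{hook}(\square)}-1)}.$$
Let $g_k$ be the number of invertible $k\times k$ matrices of the given kind, with $g_0=1$. Let $\varepsilon=2$ in case Bil and $\varepsilon=1$ otherwise. Define $\omega_0,\omega_1,\dots$ by the triangular system
$$\frac{g_k}{(Q)_k^{\varepsilon}}=\sum_{j+|\nu|=k}\omega_jD_\nu^{\varepsilon}\qquad(k\ge0). \tag{2}$$
Here and below, $\nu$ ranges over partitions whose parts are divisible by $\kappa$. Set
$$\operatorname{mult}(\Lambda)=\begin{cases}\omega_j\,(q)_m(q)_nD_\lambda D_\mu&\text{in case Bil},\\ \omega_j\,(Q)_nD_\lambda&\text{in cases Alt and Her}.\end{cases}$$

**Theorem 1.** *In each of the three cases the following hold.*

1. *$V\cong\bigoplus_\Lambda W(\Lambda)^{\oplus\operatorname{mult}(\Lambda)}$, and every $W(\Lambda)$ that occurs is an irreducible $T$-module.*
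2. *Two of these modules are isomorphic if and only if they have the same $r$ and the same $\boldsymbol\Delta$.*
3. *For every irreducible representation $\pi$ of $G$, the $T$-module $\operatorname{Hom}_G(\pi,V)$ is zero or irreducible.*

Thus $T$ has one simple block, of size $\prod_i(d_i+1)$, for each pair $(r,\boldsymbol\Delta)$ that occurs. The corresponding module has endpoint and dual endpoint $r$, and
$$\sum_k\dim E^*_{r+k}W(\Lambda)\,z^k=\prod_i(1+z+\dots+z^{d_i}).$$

**Corollary 2.** *For the Hermitian forms graph,*
$$T\cong\bigoplus_{|\lambda|\le n}\operatorname{Mat}_{\prod_i(\lambda_i-\lambda_{i+1}+1)}(\mathbb C),$$
*where the partitions of $n-1$ are omitted if $q=2$.*

**Theorem 3.** *Let $q$ be even and $n\ge2$. Consider the quadratic forms graph on $\mathbb F_q^n$ and the alternating forms graph on $\mathbb F_q^{n+1}$. There is an isomorphism between their standard modules that matches the adjacency matrices and all the $E_k^*$. Hence Theorem 1 also describes the quadratic forms graph.*

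**Example.** For Her with $n=3$ and $q=2$, the 512-dimensional standard module decomposes as follows.

| $\lambda$ | $r$ | strings | dimension | multiplicity |
|---|---|---|---|---|
| $(3)$ | 0 | $(\frac18,-\frac14,\frac12)$ | 4 | 1 |
| $(2,1)$ | 1 | $(\frac12),(-\frac18)$ | 4 | 20 |
| $(1,1,1)$ | 2 | $(\frac18)$ | 2 | 64 |
| $(1)$ | 2 | $(\frac12)$ | 2 | 105 |
| $\varnothing$ | 3 | none | 1 | 90 |

## 3. Recognising an irreducible module

### Fourier symmetry

Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. Put $\langle x,y\rangle=\sum x_{il}y_{il}\in\mathbb F_q$, where in case Alt the sum is over $i<l$ only. The characters of $X$ are the functions $\chi_y=\psi(\langle\cdot,y\rangle)$.

The quantity $\langle\xi,y\rangle$ equals $u^tyw$ in cases Bil and Alt, and $u^ty\bar u$ in case Her. Putting $y$ in normal form gives
$$\mathbb E\,\psi(\langle\xi,y\rangle)=b^{-\partial(y)}.$$
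In case Her this uses $\sum_{z\in\mathbb F_{q^2}}\psi(z\bar z)=-q$. It follows that
$$A\chi_y=b^{-\partial(y)}\chi_y,\qquad A^*\chi_y=\mathbb E\,\chi_{y+\xi}.$$
So the Fourier transform interchanges $A$ and $A^*$.

Let $E_k$ be the projection onto the $b^{-k}$-eigenspace of $A$. Then $E_i^*AE_k^*=0=E_iA^*E_k$ for $|i-k|>1$. By [IT1, Lemma 2.1], $A$ and $A^*$ satisfy the cubic $v$-Serre relations. Both are invertible and $v$ is not a root of unity, so the following classification applies.

**Fact 4** ([IT1, Theorem 1.6 and Corollary 2.8], [CP, Theorems 4.8 and 4.11]). *Every irreducible $T$-module is isomorphic to some $W_{r,s}(\boldsymbol\Delta)$. Its isomorphism class does not depend on the order of the strings.*

To translate from [IT1, §3], take $(K,K^{-1},L,R)=(K_1,K_0,e_1^+,e_0^+)$ on the $U_v(\widehat{\mathfrak{sl}}_2)$ evaluation module $V(d,\,v^d(v-v^{-1})^2a)$, and rescale its basis. Formula (1) is then the coproduct of $\mathsf x=e_0^++K_0$ and $\mathsf y=e_1^++K_1$.

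### The operator $H$

For operators $\mathsf x,\mathsf y$ with $\mathsf y$ invertible, define
$$\mathcal G=(b+b^{-1})\mathsf{yxy}-\mathsf y^2\mathsf x-\mathsf{xy}^2,\qquad \Phi(\mathsf x,\mathsf y)=\frac{\mathcal G\,\mathsf y^{-1}}{b+b^{-1}-2}.$$
For the pair $(A,A^*)$ we have
$$E_i^*\mathcal GE_k^*=-(b^{-i}-b^{1-k})(b^{-i}-b^{-1-k})\,E_i^*AE_k^*.$$
This vanishes unless $i=k$. Therefore
$$H:=\Phi(A,A^*)=\sum_kb^{-k}E_k^*AE_k^*\in T. \tag{3}$$
The operator $H$ is real symmetric and commutes with $A^*$.

Given $\boldsymbol\Delta$, let $\mathbf p=(p_1,\dots,p_N)$ range over $0\le p_i\le d_i$, and write $|\mathbf p|=\sum p_i$ and $\mathbf d=(d_1,\dots,d_N)$. Put
$$\Sigma(\mathbf p)=\sum_i a_i(1+b+\dots+b^{p_i-1}),\qquad \Sigma=\Sigma(\mathbf d),$$
$$h(\mathbf p)=1+(b-1)\Sigma-(b-b^{-1})\Sigma(\mathbf p).$$

**Lemma 5.** *On $W_{r,s}(\boldsymbol\Delta)$, the operators $A^*$ and $\Phi(A,A^*)$ are simultaneously triangular. Their pairs of diagonal entries are*
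$$\bigl(b^{-r-|\mathbf p|},\ b^{-r-s-d}h(\mathbf p)\bigr),$$
*one for each $\mathbf p$. Moreover,*
$$\sum_{\mathbf p}b^{|\mathbf p|-d}h(\mathbf p)=\sum_{\mathbf p}b^{-|\mathbf p|}. \tag{4}$$

For a single string, the first assertion is the Askey–Wilson relation of [IRT, §9] on their module $\mathbf V_d(t)$, with $t^{-1}=av^{d-1}$.

*Proof.* Adjoin one string, of first term $a$ and length $d$, by (1). Let $\mathcal G_0$ be the operator $\mathcal G$ for the pair $(\mathsf x_0,\mathsf y_0)$. We have $KL=bLK$ and $KR=b^{-1}RK$.

The part of $\mathcal G$ that raises the index of $e_p$ is
$$\mathsf y_0^2\otimes\bigl((b+b^{-1})KRK-K^2R-RK^2\bigr)=0.$$
The part that preserves the index is
$$\mathcal G_0\otimes K+\mathsf y_0\otimes\bigl((b+b^{-1})(KRL+LRK)-(KL+LK)R-R(KL+LK)\bigr),$$
which simplifies to
$$\mathcal G_0\otimes K+\mathsf y_0\otimes K\bigl((b-1)LR-(1-b^{-1})RL\bigr).$$
So $\mathsf y$ and $\Phi(\mathsf x,\mathsf y)$ preserve the filtration of the new factor by the spaces $\operatorname{span}(e_0,\dots,e_p)$. On the $p$-th quotient, $\mathsf y$ acts as $v^{d-2p}\mathsf y_0$. On the same quotient, $\Phi(\mathsf x,\mathsf y)$ acts as $\Phi(\mathsf x_0,\mathsf y_0)$ plus the scalar
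$$\frac{b\varphi_{p+1}-\varphi_p}{b-1}=a(b^d-1)-a(1+b^{-1})(b^p-1).$$
This is the contribution of the new string to $h$. Since $\Phi(1,1)=1$ and $\Phi(\alpha\mathsf x,\beta\mathsf y)=\alpha\beta\,\Phi(\mathsf x,\mathsf y)$, induction proves the first assertion.

By cyclicity of the trace, $\operatorname{tr}(\Phi(\mathsf x,\mathsf y)\mathsf y^{-1})=\operatorname{tr}\mathsf x$. By (1), $\operatorname{tr}\mathsf x=\operatorname{tr}\mathsf y$. Together these give (4). ∎

Call $\boldsymbol\Delta$ *separated* if every term has the form $\pm q^{e}$ with $e$ a negative integer, and $|a_{i+1}b^{d_{i+1}}|<|a_i|$ for all $i<N$.

**Lemma 6.** *Let $\boldsymbol\Delta$ be separated, of total length $d$, and let $M$ be a $T$-submodule of $V$. Assume that:*

- *the joint eigenvalues of $(A^*,H)$ on $M$, counted with multiplicity, are the pairs $(b^{-r-|\mathbf p|},b^{-2r-d}h(\mathbf p))$;*
- *the eigenvalues of $A$ on $M$ lie among $b^{-r},\dots,b^{-r-d}$.*

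*Then $M$ is irreducible and $M\cong W_{r,r}(\boldsymbol\Delta)$. Moreover, $M$ determines $r$ and $\boldsymbol\Delta$.*

*Proof.* We use one arithmetic fact. Take a nonempty sum of numbers $\pm q^{e}$ with distinct integer exponents, the least of which is $e_0$. The sum is $q^{e_0}$ times an integer congruent to $\pm1$ modulo $q$. So it is nonzero, and it is not an integer if $e_0<0$.

Choose an irreducible summand $W$ of $M$ with $E_r^*W\ne0$. By Fact 4, $W\cong W_{r,s}(\boldsymbol\Delta')$ for some $s$ and $\boldsymbol\Delta'$. Primes will refer to $\boldsymbol\Delta'$. The second assumption gives $e:=r+d-s-d'\ge0$.

*Step 1: $W$ has full diameter.* Let $\eta_0$ and $\eta_1$ be the eigenvalues of $H$ on the lines $E_r^*W$ and $E^*_{r+d'}W$. Since $h'(\mathbf 0)+b\,h'(\mathbf d')=1+b$, Lemma 5 gives
$$\eta_0+b\eta_1=(1+b)\,b^{-r-s-d'}.$$
On the other hand, $\eta_0=b^{-2r-d}h(\mathbf 0)$ and $\eta_1=b^{-2r-d}h(\mathbf p)$ for some $\mathbf p$ with $|\mathbf p|=d'$. With $\tau=\Sigma-\Sigma(\mathbf p)$, this gives
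$$\eta_0+b\eta_1=(1+b)\,b^{-2r-d}\bigl(1+(b-1)\tau\bigr).$$
Hence $\tau=(b^e-1)/(b-1)$, which is an integer.

But $\tau$ is a sum of $d-d'$ terms of $\boldsymbol\Delta$, and these have distinct negative exponents. So the sum is empty. Therefore $d'=d$, $e=0$ and $s=r$. Comparing the two expressions for $\eta_0$ gives $\Sigma'=\Sigma$.

*Step 2: the strings agree.* We may assume $d\geq1$. By Lemma 5, the eigenvalues of $b^{2r+d}H$ on $E^*_{r+1}W$ and on $E^*_{r+d-1}W$ are, respectively,
$$h(\mathbf 0)-(b-b^{-1})a_i'\qquad\text{and}\qquad h(\mathbf d)+(b-b^{-1})a_i'b^{d_i'-1}.$$
These must occur in $M$. So the first terms of the strings of $\boldsymbol\Delta'$ form a sub-multiset of the first terms of the strings of $\boldsymbol\Delta$. The same holds for the last terms.

Now consider
$$(b-1)\Sigma=\sum_i a_ib^{d_i}-\sum_i a_i.$$
The absolute values of the $2N$ summands are distinct powers of $q$. The corresponding summands for $\boldsymbol\Delta'$ form a subcollection with the same sum. By the arithmetic fact, no summand is missing.

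So there is a permutation $\rho$ such that the string of $\boldsymbol\Delta'$ starting at $a_i$ ends at the last term of $\Delta_{\rho(i)}$. Absolute values increase along a string, so separation forces $\rho(i)\le i$ for all $i$. Hence $\rho$ is the identity.

Thus $\boldsymbol\Delta'$ is a reordering of $\boldsymbol\Delta$. It follows that $\dim W=\dim M$, so $W=M$. The argument also recovers $r$ and $\boldsymbol\Delta$ from $M$. ∎

## 4. The multiplicity spaces

Write $\times$ for parabolic induction. Let $[\lambda]$ be the unipotent representation of $GL_{|\lambda|}(Q)$, normalised so that a one-row partition gives the trivial representation $\mathbf 1$. Call an irreducible representation $\sigma$ of $GL_j(Q)$, $j\ge0$, *free* if its cuspidal support does not contain the trivial character of $GL_1(Q)$. We use two known facts.

**(G1)** (Green's theory; see [M, Chapter IV].) The irreducible representations of $GL_n(Q)$ are, without repetition, the $\sigma\times[\lambda]$ with $\sigma$ free and $j+|\lambda|=n$. They have dimension $(Q)_nD_\lambda\dim\sigma/(Q)_j$. Pieri's rule holds: $\sigma\times[\nu]\times\mathbf 1$ is the multiplicity-free sum of the $\sigma\times[\lambda]$ of the right size with $\lambda_{i+1}\le\nu_i\le\lambda_i$ for all $i$. Here $\nu$ may be any partition.

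**(G2)** Let $\mathcal N_k$ be the permutation module on the invertible $k\times k$ matrices of the given kind. It is multiplicity-free, with the following constituents.

- Bil: the $\pi\boxtimes\pi$, for all irreducible $\pi$. This is the regular representation, twisted by inverse transpose in the second factor.
- Alt: the irreducibles all of whose labelling partitions have even parts [BKS].
- Her: the irreducibles invariant under $g\mapsto\bar g$ [G]. All unipotent representations are invariant.

In each case, therefore, there are sets $\mathcal S_j$ of free representations of $GL_j(Q)$ with the following property. The constituents of $\mathcal N_k$ are the $\sigma\times[\nu]$ with $\sigma\in\mathcal S_j$ and $j+|\nu|=k$, taken in both factors in case Bil. In case Alt, $\mathcal S_j$ is empty for odd $j$. Comparing dimensions with (2) gives
$$\omega_j=\sum_{\sigma\in\mathcal S_j}\bigl(\dim\sigma/(Q)_j\bigr)^{\varepsilon}. \tag{5}$$

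Sort the matrices with $\partial(x)=k$ by their column space, and in case Bil also by their row space. This exhibits $E_k^*V$ as parabolically induced from $\mathcal N_{\kappa k}$, with the remaining Levi factors acting trivially. Let $V(\sigma,\nu)\subseteq E_k^*V$ be the summand induced from the constituent indexed by $(\sigma,\nu)$.

By Pieri's rule, the irreducible representations of $G$ in $V$ are indexed by a label $\Lambda$ and an element $\sigma\in\mathcal S_j$. They are
$$\pi=(\sigma\times[\lambda])\boxtimes(\sigma\times[\mu])\ \text{ in case Bil},\qquad \pi=\sigma\times[\lambda]\ \text{ otherwise}.$$
This $\pi$ occurs once in $V(\sigma,\nu)$ when $\nu^-\subseteq\nu\subseteq\nu^+$, and it occurs in no other summand. So
$$M_\pi:=\operatorname{Hom}_G(\pi,V)=\bigoplus_{\nu^-\subseteq\nu\subseteq\nu^+}M_\pi(\nu),\qquad \dim M_\pi(\nu)=1. \tag{6}$$

Since $\nu^+_{i+1}\le\nu^-_i$, the rows of $\nu$ vary independently. The partitions $\nu$ in (6) therefore correspond to the indices $\mathbf p$ for the list $\boldsymbol\Delta$ of $\Lambda$. Here $\mathbf p$ counts the marked cells of $\nu/\nu^-$ in each nonempty row of $\nu^+/\nu^-$.

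Since $T$ commutes with $G$, the space $M_\pi$ is a $T$-module, and it embeds in $V$. The operator $A^*$ acts on $M_\pi(\nu)$ as $b^{-r-|\mathbf p|}$.

An element $g\in G$ permutes the characters $\chi_y$ by acting on $y$ as $(g^{-1})^t$. This element is conjugate to $g^{-1}$, so it has as many fixed points of each rank as $g$. Hence $E_kV\cong E_k^*V$ as $G$-modules. Consequently:
$$A\text{ and }A^*\text{ have the same eigenvalues, with multiplicities, on }M_\pi. \tag{7}$$

## 5. The spectrum of $H$

Put $c(\lambda)=\sum_{(i,l)\in\lambda}q^{l-i}$ and $\zeta(\lambda)=1+q^{-1}(q-1)^2c(\lambda)$. Define a central element of the group algebra of $GL_n(q)$ by
$$Z_n=\sum_{\substack{u,\phi\in\mathbb F_q^n\\ 1+\phi^tu\ne0}}(1+u\phi^t).$$

**Lemma 7.** *$Z_n$ acts on $\sigma\times[\lambda]$ as $q^n\zeta(\lambda)$.*

*Proof.* The terms with $u=0$ contribute $q^n$. For fixed $u\ne0$, the terms form a subgroup of order $q^{n-1}(q-1)$. It is the kernel of the map from the stabiliser of the line $\mathbb F_qu$ onto $GL(\mathbb F_q^n/\mathbb F_qu)$.

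By Frobenius reciprocity and Pieri's rule, the fixed space of this subgroup is the sum of the $\sigma\times[\lambda-\square]$ over the removable cells $\square$. Taking traces shows that $Z_n$ acts as
$$q^n+q^{n-1}(q-1)\sum_\square D_{\lambda-\square}/D_\lambda.$$
It remains to show that the sum equals $(q-1)c(\lambda)$. This is a form of Kerov's $q$-hook identity [K], and we include a proof.

Let $\lambda$ have $N$ rows and put $z_i=q^{\lambda_i+N-i}$. Up to a factor depending only on $N$ and $q$, the hook formula reads
$$D_\lambda=\prod_{i<k}(z_i-z_k)\Big/\prod_i(q)_{\lambda_i+N-i}.$$
So the sum is $\sum_i(z_i-1)B_i$, where
$$B_i=\prod_{k\ne i}\frac{z_i/q-z_k}{z_i-z_k}.$$
Rows without a removable cell contribute zero. Partial fractions give
$$\prod_k\frac{z/q-z_k}{z-z_k}=q^{-N}+(q^{-1}-1)\sum_i\frac{z_iB_i}{z-z_i}.$$
Setting $z=0$ gives $\sum B_i=\sum q^{1-i}$. The coefficient of $1/z$ at infinity gives $\sum z_iB_i=q^{1-N}\sum z_i$. The difference is $\sum_iq^{1-i}(q^{\lambda_i}-1)=(q-1)c(\lambda)$. ∎

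Let $\gamma(\nu)$ be the sum of the weights of the marked cells of $\nu$. Put
$$C=\begin{cases}(q-1)(c(\lambda)+c(\mu))&\text{in case Bil},\\ (q^2-1)c(\lambda)&\text{in case Alt},\\ 0&\text{in case Her}.\end{cases}$$

**Proposition 8.** *The operator $H$ acts on the line $M_\pi(\nu)$ as the scalar*
$$b^{-n_0}\bigl(1+C-(b-b^{-1})\gamma(\nu)\bigr)=b^{-2r-d}h(\mathbf p). \tag{8}$$

*Proof.* We first show that the two sides of (8) agree. Counting cells gives
$$2r+d=(2j+|\nu^-|+|\nu^+|)/\kappa=n_0-\ell.$$
Next, separating the first row from the others gives the following identities, in cases Bil, Alt and Her respectively:
$$c(\lambda)+c(\mu)=\gamma(\nu^+)+\frac{b^\ell-1}{b-1}+b^{-1}\gamma(\nu^-),$$
$$c(\lambda)=\gamma(\nu^+)+\frac{b^\ell-1}{b-1}+b^{-1}\gamma(\nu^-),$$
$$0=\gamma(\nu^+)+\frac{b^\ell-1}{b-1}+b^{-1}\gamma(\nu^-).$$
For the first, use $c(\lambda)+c(\mu)=c(\lambda\cap\mu)+c(\lambda\cup\mu)$, with intersection and union of diagrams. For the second, the even columns give $\gamma(\nu^+)$, and the odd-column cell $(i+1,l-1)$ of $\lambda$ corresponds to the marked cell $(i,l)$ of $\nu^-$. For the third, the first-row weights are $-b^{l-1}$, and moving a cell down one row multiplies its weight by $-b^{-1}$.

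In all three cases it follows that
$$1+C=b^\ell+(b-1)\gamma(\nu^+)+(1-b^{-1})\gamma(\nu^-).$$
Since $\Sigma(\mathbf p)=b^{-\ell}(\gamma(\nu)-\gamma(\nu^-))$, the two sides of (8) agree.

Now let $f\in E_k^*V$, and let $x$ have $\partial(x)=k$ and column space $U$. By (3),
$$b^{n_0+k}(Hf)(x)=\sum f(x+\xi), \tag{9}$$
summed over all choices of the vectors in $\xi$.

*Case Bil.* Let $U'$ be the row space of $x$. If $u\notin U$ and $w\notin U'$, the rank increases and the term vanishes. Split the remaining terms of (9) into three operators:
$$S_0:\ u\in U,\ w\in U';\qquad S_1:\ u\notin U,\ w\in U';\qquad S_2:\ u\in U,\ w\notin U'.$$

We have $(1+u\phi^t)x=x+uw^t$ with $w=x^t\phi$. The map $\phi\mapsto w$ is onto $U'$, and its fibres are the cosets of $U^\perp$, of size $q^{m-k}$.

- If $u\in U$, then $1+\phi^tu$ is constant on each fibre. It is nonzero exactly when $x+uw^t$ has rank $k$.
- If $u\notin U$, then $1+\phi^tu$ is nonzero on a proportion $1-q^{-1}$ of each fibre.

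Since $Z_m$ is invariant under $g\mapsto g^{-1}$, we obtain on $E_k^*V$
$$Z_m=q^{m-k}\bigl(S_0+(1-q^{-1})S_1\bigr). \tag{10}$$

The operator $S_0$ preserves $(U,U')$. It is induced from the operator $Z_k$ on $\mathcal N_k$, by the case $m=n=k$ of (10). So $S_0=q^k\zeta(\nu)$ on $V(\sigma,\nu)$. Lemma 7 and (10) now give, on $M_\pi(\nu)$,
$$S_1=q^k(q-1)\bigl(c(\lambda)-c(\nu)\bigr).$$
By symmetry, $S_2$ is given by the same formula with $\mu$ in place of $\lambda$. Thus
$$b^{n_0}H=\zeta(\nu)+(q-1)\bigl(c(\lambda)+c(\mu)-2c(\nu)\bigr)=1+C-(q-q^{-1})c(\nu).$$

*Case Alt.* If $u,w$ are independent modulo $U$, the rank increases. Let $S_0$ be the part of (9) with $u,w\in U$, and let $S_1$ be the part with $u\notin U$ and $w\in U$.

The pairs that span a line modulo $U$ fall into $q+1$ classes, according to their linear relation modulo $U$. The group $SL_2(q)$ acts on pairs $(u,w)$, preserves $\xi$, and permutes these classes transitively. So the right side of (9) is $S_0+(q+1)S_1$.

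For $g=1+u\phi^t$ and $w=x^t\phi$, we have $gxg^t=x+uw^t-wu^t$. The count used in case Bil therefore gives
$$Z_n=q^{n-2k}\bigl(S_0+(1-q^{-1})S_1\bigr).$$
As before, on $M_\pi(\nu)$ we get $S_0=q^{2k}\zeta(\nu)$ and $S_1=q^{2k}(q-1)(c(\lambda)-c(\nu))$. Since $\nu$ has even parts, $c(\nu)=(1+q^{-1})\gamma(\nu)$. Hence
$$b^{n_0}H=\zeta(\nu)+(q^2-1)\bigl(c(\lambda)-c(\nu)\bigr)=1+C-(q^2-q^{-2})\gamma(\nu).$$

*Case Her.* If $u\notin U$, the rank increases. So the right side of (9) is induced from an equivariant operator on $\mathcal N_k$ that does not depend on $n$. Since $\mathcal N_k$ is multiplicity-free, $b^{n_0}H$ acts on $V(\sigma,\nu)$ as a scalar $y(\sigma,\nu)$ that does not depend on $n$.

We show that $y(\sigma,\lambda)=1-(b-b^{-1})\gamma(\lambda)$, by induction on $|\lambda|$. Take $n=j+|\lambda|$ and $\pi=\sigma\times[\lambda]$. By induction, (8) holds on every line of $M_\pi$ except possibly the line $\nu=\lambda$.

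Write $H_{\mathbf p}$ for the eigenvalue of $H$ on the line indexed by $\mathbf p$. By (3) and (7),
$$\sum_{\mathbf p}b^{r+|\mathbf p|}H_{\mathbf p}=\operatorname{tr}(A|M_\pi)=\operatorname{tr}(A^*|M_\pi)=\sum_{\mathbf p}b^{-r-|\mathbf p|}.$$
By (4), the values $b^{-2r-d}h(\mathbf p)$ satisfy the same linear equation. So (8) also holds on the remaining line. This argument includes the initial case $\lambda=\varnothing$. ∎

## 6. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* We check that the list $\boldsymbol\Delta$ of a label is separated. The term attached to a marked cell $(i,l)$ of $\nu^+/\nu^-$ is $\pm q^{l-i-\kappa\ell}$. Its exponent is negative, because $l\le\nu_1^+\le\kappa\ell$.

The first term in row $i$ has exponent $\nu_i^-+\kappa-i-\kappa\ell$. For a lower row $i'>i$, the product of $b$ with the last term has exponent $\nu_{i'}^++\kappa-i'-\kappa\ell$. The second exponent is smaller, because $\nu_{i'}^+\le\nu_i^-$.

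By (6), (7) and Proposition 8, Lemma 6 applies to $M_\pi$. So $M_\pi$ is irreducible and isomorphic to $W(\Lambda)$, and it determines $(r,\boldsymbol\Delta)$. This proves parts 2 and 3.

Finally, $V\cong\bigoplus_\pi\pi\otimes M_\pi$. By (G1) and (5), the sum of $\dim\pi$ over $\sigma\in\mathcal S_j$ is $\operatorname{mult}(\Lambda)$. This proves part 1. ∎

*Proof of Corollary 2.* In case Her, $\nu^+/\nu^-$ consists of the bottom cell of each column of $\lambda$. So $d=\lambda_1$, and the terms of $\boldsymbol\Delta$ have absolute values $q^{l-\lambda'_l-\lambda_1}$ for $1\le l\le\lambda_1$, where $\lambda'$ is the conjugate partition. These values increase strictly with $l$, so they determine $\lambda$. Distinct labels therefore give non-isomorphic modules.

In Green's parametrisation, $\mathcal S_j$ is indexed by the same partition-valued functions as the free representations of $GL_j(q)$. These exist unless $(q,j)=(2,1)$: for $j\geq1$, take a nontrivial cuspidal representation. ∎

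## 7. Quadratic forms in characteristic 2

*Proof of Theorem 3.* Let $\Gamma$ be the quadratic forms graph. Two forms are adjacent when their difference is nonzero and is a polynomial in at most two linear forms. Egawa [E] proved that $\Gamma$ is distance-regular, with the same intersection array as the alternating forms graph on $\mathbb F_q^{n+1}$.

Let $\Gamma'$ be the graph on symmetric $n\times n$ matrices in which $S,S'$ are adjacent when $S-S'$ has rank 1 or 2. In both graphs, order the eigenprojections $E_k$ by decreasing eigenvalue.

*Step 1: $\Gamma'$ is the alternating forms graph.* This is known (compare [BCN, §9.5]), and the proof is short. Define $s\in\mathbb F_q^n$ by $s_i=\sqrt{S_{ii}}$, so that $u^tSu=(s^tu)^2$. The map
$$\Theta(S)=\begin{pmatrix}S+ss^t&s\\ s^t&0\end{pmatrix}$$
is a bijection onto the alternating matrices of size $n+1$.

The vector $s$ annihilates $\ker S$, so it lies in the column space of $S$. Hence $\Theta(S)$ has rank $\operatorname{rank}S$ or $\operatorname{rank}S+1$. This rank is even, so it equals $2\lceil\operatorname{rank}S/2\rceil$. Moreover,
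$$\Theta(S)+\Theta(S')=g\,\Theta(S+S')\,g^t,\qquad g=\begin{pmatrix}I&s\\0&1\end{pmatrix}.$$
So $\Theta$ is a graph isomorphism that fixes $0$.

*Step 2: the eigenspaces of $\Gamma$.* Pair a quadratic form $P=\sum_{i\le l}P_{il}z_iz_l$ with $S$ by $\langle P,S\rangle=\sum_{i\le l}P_{il}S_{il}$. Then $\langle(u^tz)(w^tz),S\rangle=u^tSw$. Let $\eta(S)$ be the eigenvalue of $\Gamma$ on the character $\psi(\langle\cdot,S\rangle)$.

Let $N_1$ and $N_2$ be the numbers of totally isotropic subspaces of $S$ of dimensions 1 and 2. Sum the character over the quadratic forms in each 2-dimensional space of linear forms. This counts each form of rank 1 exactly $(q^{n-1}-1)/(q-1)$ times. Correcting for this gives
$$\eta(S)=q^3N_2-q\,\frac{q^{n-1}-q}{q-1}\,N_1+\text{const},$$
where constants do not depend on $S$.

Let $J=\{u:s^tu=0\}$, and let $\rho$ be the rank of the alternating form $S|_J$. Then $N_1=(|J|-1)/(q-1)$. Counting orthogonal pairs in $J^2$ gives
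$$1+(q^2-1)N_1+(q^2-1)(q^2-q)N_2=q^{-1}|J|^2\bigl(1+(q-1)q^{-\rho}\bigr).$$
Therefore
$$\eta(S)=\frac{q\,\bigl(|J|^2-(q^n+q^{n-1})|J|+(q-1)|J|^2q^{-\rho}\bigr)}{(q-1)(q^2-1)}+\text{const}.$$

There are two possibilities. If $s=0$, then $|J|=q^n$ and $\rho=\operatorname{rank}S$. Otherwise $J$ is a hyperplane containing $\ker S$, and $\rho$ is whichever of $\operatorname{rank}S-1$ and $\operatorname{rank}S-2$ is even. In both cases $|J|^2-(q^n+q^{n-1})|J|=-q^{2n-1}$, and
$$\eta(S)=\frac{q^{2n+1}}{q^2-1}\,q^{-2\lceil\operatorname{rank}S/2\rceil}+\text{const}.$$
So the Fourier transform carries $E_k^*(\Gamma')$ to $E_k(\Gamma)$.

*Step 3: the spheres of $\Gamma$.* The same transform carries the adjacency matrix of $\Gamma'$ to multiplication by
$$P\longmapsto\sum_{\operatorname{rank}S\in\{1,2\}}\psi(\langle P,S\rangle)=|\Gamma|\,E_1(\Gamma)_{P,0}.$$
In a distance-regular graph, the right side depends only on the intersection array and on the distance $k$ from $P$ to $0$. In the alternating forms graph it equals the $k$-th eigenvalue, by the Fourier symmetry of Section 3. So the transform carries $E_k(\Gamma')$ to $E_k^*(\Gamma)$.

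Finally, compose with $\Theta$ and with the Fourier transform of the alternating forms graph, which interchanges $E_k$ and $E_k^*$. The composite matches all the $E_k$ and all the $E_k^*$. The two graphs have the same eigenvalues, so it also matches the adjacency matrices. ∎
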